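# Identification-Robust Subvector Inference in Heteroskedastic Structural Vector Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the usual chi-square test of restrictions on one structural shock remains valid when identification through heteroskedasticity is weak, partial, or absent, for any number $N$ of variables. The test uses the concentrated, efficiently weighted GMM statistic. With two volatility regimes, a structural coefficient or an impulse response requires one degree of freedom, so neither a projection nor a Bonferroni correction is needed. The result also covers volatility instruments, latent stochastic volatility and, for symmetric shocks, identification through kurtosis. Volatilities may be arbitrarily dependent across shocks. The proof replaces the rank condition by a sign symmetry of the sample moments, and combines a Borsuk–Ulam argument with a Gaussian waist inequality. Without that symmetry, one restriction can require $N-2$ degrees of freedom.

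## 1. Introduction

Changes in the variances of structural shocks can identify a structural vector autoregression (SVAR), as shown by Rigobon (2003). Exclusion restrictions then become testable (Lanne and Lütkepohl, 2008). Standard tests and confidence intervals presume, however, that the variances change in clearly different proportions. Macroeconomic samples often leave this in doubt, and Montiel Olea, Plagborg-Møller and Qian (2022) and Lewis (2025) single out weak identification as a central problem of the approach. Robust tests of the whole parameter vector exist, but they become very conservative when projected on a single coefficient. The open question is whether the ordinary subvector critical values stay valid when the untested parameters are weakly identified too. We show that they do.

The paper makes three contributions. The first is a size result without any identification condition. We consider linear restrictions on a shock's structural equation, impact effects, and impulse responses. The concentrated GMM statistic is asymptotically bounded by a chi-square variable whose degrees of freedom equal the number of moment conditions less the number of free parameters. Any number of shocks may have proportional or nearly proportional variances, and the weighting matrix needs no Gaussian or Kronecker structure. We require that the sample moments that change sign with the shock have mean zero and are uncorrelated with those that do not. For moments based on heteroskedasticity, this holds when the shocks are independent given the volatilities.

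The second contribution is the method of proof. The statistic is a squared distance to a set whose curvature is unbounded near points of non-identification, so linearisation fails. We show instead that the set meets every suitably symmetric sphere of a certain dimension. This property alone bounds its distance from a Gaussian vector.

The third contribution concerns sharpness. In the two-regime model, the test of one impact coefficient is asymptotically equivalent to the Wald test under strong identification. With six variables, projecting a test of the whole impact column gives 95% intervals that are 70% longer. The symmetry condition cannot be dropped: without it, a nominal 5% test in six variables can reject with limiting probability above 42%.

The closest work is Lewis (2022). He justifies the reduced degrees of freedom when the untested parameters are strongly identified once the tested ones are fixed. This covers bivariate models, but restricts the pattern of variance changes in larger ones. Lütkepohl, Milunovich and Yang (2020) allow some shocks to be unidentified while requiring those of interest to be identified. For non-Gaussian SVARs, Drautzburg and Wright (2023) and Hoesch, Lee and Mesters (2024) start from joint tests of the potentially weakly identified parameters. The general procedures of Chaudhuri and Zivot (2011) and Andrews (2018) reduce the loss from projection by modifying the test, and Andrews and Mikusheva (2016) enlarge the critical value according to the curvature of the null set. Our result is a counterpart of that of Guggenberger, Kleibergen, Mavroeidis and Chen (2012) for the subvector Anderson–Rubin test in linear instrumental variables regression, which relies on a Kronecker covariance matrix.

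Section 2 proves the size result, and Section 3 applies it and examines its sharpness.

## 2. Subvector inference without identification conditions

Let $u_t$ be the $N$-vector of innovations of a vector autoregression for $y_t$, with $N\ge2$. We single out one structural shock $\varepsilon_t$ and write
$$
u_t=a_0\varepsilon_t+Cv_t,\qquad \varepsilon_t=b_0'u_t. \tag{1}
$$
Here $[a_0\ \ C]$ is nonsingular and $b_0'$ is the first row of its inverse. Thus $a_0$ contains the impact effects and $b_0$ the coefficients of the structural equation. The $(N-1)$-vector $v_t$ collects the remaining shocks, which may be correlated with each other.

Let $\bar E$ denote the expectation of a sample average over $T$ periods. The researcher chooses $M\ge1$ functions $\phi_1,\dots,\phi_M$ of $b\in\mathbb R^N$, each of one of the following types:
$$
\text{(M1)}\ \ \bar E[z_t(b'u_t)u_t],\qquad
\text{(M2)}\ \ \bar E[(b'u_{t-l})^2(b'u_t)u_t],\qquad
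\text{(M3)}\ \ \bar E[(b'u_t)^3u_t].
$$
In (M1), $z_t$ is a constant, a regime indicator, or a volatility instrument as in Lewbel (2012). Type (M2), with $l\ge1$, uses the persistence of latent volatility, as does Lewis (2021). Type (M3) uses kurtosis, as do Hyvärinen and Oja (1997). The moment conditions state that, at $b=b_0$, every $\phi_m$ is a multiple of $a_0$.

To include impulse responses, let $w_t=\sum_{j=0}^h\gamma_j'u_{t+j}$, with $h\ge1$, be the error in forecasting $y_{i,t+h}-\theta y_{1,t}$ at time $t-1$. It is the residual of a local projection (Jordà, 2005). The response of variable $i$ at horizon $h$ equals $\theta$ times the impact on variable 1 exactly when $\gamma_0'a_0=0$. We allow $L\ge0$ such restrictions and stack the corresponding functions
$$
\text{(M4)}\ \ \bar E[w_t(b'u_t)]
$$
in the $L$-vector $\psi$.

The null hypothesis $H_0$ consists of these $L$ restrictions together with $a_0\in\mathcal A$ and $b_0\in\mathcal B$. Here $\mathcal A$ and $\mathcal B$ are given linear subspaces of $\mathbb R^N$ whose codimensions add up to $q$. Exclusion restrictions and hypothesised values of normalised coefficients have this form.

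Let $\mu\in\mathbb R^P$ stack the distinct entries of the moment arrays behind the chosen functions, such as $\bar E[z_tu_tu_t']$ and $\bar E[w_tu_t]$. Then $\phi_m(\mu,b)$ and $\psi(\mu,b)$ are linear in $\mu$ and homogeneous of odd degree in $b$. Define
$$
\mathcal N=\{\nu\in\mathbb R^P:\ \phi_m(\nu,b)\in\operatorname{span}(a)\text{ for all }m\text{ and }\psi(\nu,b)=0,\text{ for some nonzero }a\in\mathcal A,\ b\in\mathcal B\}.
$$
This set is closed because $a$ and $b$ can be taken of unit length. Given an estimator $\hat\mu$ and a positive definite estimator $\hat\Omega$ of its covariance matrix, the statistic and its degrees of freedom are
$$
S=\min_{\nu\in\mathcal N}(\hat\mu-\nu)'\hat\Omega^{-1}(\hat\mu-\nu),\qquad d=(M-2)(N-1)+q+L. \tag{2}
$$

For fixed $(a,b)$, the definition of $\mathcal N$ imposes $M(N-1)+L$ linear conditions on $\nu$. Minimising under these conditions gives the continuously updated GMM objective. Hence $S$ is the concentrated statistic of Stock and Wright (2000), and $d$ subtracts the $2(N-1)-q$ free parameters in the directions of $a$ and $b$. Throughout we assume
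$$
d\ge\max\{1,M-1\}. \tag{3}
$$
This holds whenever $M\ge2$ and at least one restriction is tested.

### 2.1. Sign symmetry of the moments

The reflection $R=I_N-2a_0b_0'$ changes the sign of $\varepsilon_t$ in (1) and leaves $v_t$ unchanged. Replacing each $u$ by $Ru$ in the moment arrays, with $z_t$ and $w_t$ held fixed, defines a linear map $J$ on $\mathbb R^P$. It satisfies $J^2=I_P$ and
$$
\phi_m(J\nu,b)=R\phi_m(\nu,R'b),\qquad \psi(J\nu,b)=\psi(\nu,R'b). \tag{4}
$$
Under $H_0$ we have $R\mathcal A=\mathcal A$ and $R'\mathcal B=\mathcal B$. Therefore (4) gives $J\mathcal N=\mathcal N$. The map $J$ is unknown and is used only in the proofs.

We consider arbitrary sequences of data generating processes. All population quantities, including $a_0$, $b_0$, $\mu$ and $J$, may depend on $T$, while dimensions stay fixed.

**Assumption 1.** There are nonrandom positive definite matrices $\Omega$ such that $\Omega^{-1/2}(\hat\mu-\mu)\Rightarrow N(0,I_P)$. The smallest eigenvalue of $\Omega^{-1/2}\hat\Omega\,\Omega^{-1/2}$ is at least $1-o_p(1)$.

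**Assumption 2.** $J\mu=\mu$ and $J\Omega J'=\Omega$.

Assumption 1 is the usual central limit theorem for reduced-form moments, with a consistent or conservative covariance estimator. It does not involve identification. In applications, $\mu$ and $\Omega$ are the mean and covariance matrix of the sample averages formed from the true innovations. Assumption 1 then includes the standard requirement that using regression residuals has no first-order effect. For this choice, Assumption 2 holds exactly in the following cases.

**Lemma 1.** *Let $H_0$ hold, and let $\mu$ and $\Omega$ be as just described. Suppose that the monomials in $z$, $\varepsilon$ and $v$ that enter the averages are square integrable. Then Assumption 2 holds under either condition below.*

*(a) The joint law of all the variables $z_t,\varepsilon_t,v_t$ is unchanged when any one $\varepsilon_s$, or any one vector $v_s$, changes sign. Any of (M1)–(M4) are used.*

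*(b) Given a $\sigma$-field with respect to which all $z_t$ are measurable, $\varepsilon_1,v_1,\varepsilon_2,v_2,\dots$ are independent with mean zero. Only (M1) and (M2), or only (M1) and (M4), are used.*

*Proof.* In the coordinates $(\varepsilon,v)$, the map $J$ is diagonal. Call an entry of the moment vector *odd* if it has an odd number of factors $\varepsilon$ outside $w_t$, and *even* otherwise. Then $J$ negates exactly the odd entries. We must show that odd entries, and their products with even entries, have mean zero.

Under (a), a monomial has mean zero if, at some date, its degree in $\varepsilon$ or its degree in $v$ is odd. Under (b), it has mean zero if one of these degrees equals one.

Under $H_0$, the variable $w_t$ does not contain $\varepsilon_t$. Each entry therefore expands into monomials of two kinds. A *balanced* monomial has even total degree at every date, and its overall degree in $\varepsilon$ has the parity of the entry. A *split* monomial arises only from (M4). It is $\varepsilon_t$ in an odd entry, or a component of $v_t$ in an even entry, multiplied by one shock of a later date. There are three cases.

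First, take a balanced monomial from an odd entry, alone or multiplied by one from an even entry. At some date the degrees in $\varepsilon$ and in $v$ are both odd. Without (M3), they sum to at most four, so one of them equals one.

Second, take a split monomial, alone or multiplied by a balanced one. The total degree is odd at both dates of the split monomial. With only (M1) and (M4), a balanced monomial involves a single date, so one of these two degrees equals one.

Third, multiply a split monomial from an odd entry, starting at date $t$, by one from an even entry, starting at date $s$. If $t\le s$, the degree in $\varepsilon_t$ is one. If $s<t$, the degree in $v_s$ is one. ∎

Condition (b) permits skewed shocks and exogenous stochastic volatility with any dependence across shocks and over time, including a common volatility factor. Condition (a) also permits GARCH effects.

### 2.2. An intersection property of the null hypothesis

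Let $\mathbb S^d$ be the unit sphere in $\mathbb R^{d+1}$. A continuous map $f:\mathbb S^d\to\mathbb R^P$ is *$J$-equivariant* if $f(-s)=Jf(s)$. The next lemma is a parametrised Borsuk–Ulam theorem, in the spirit of Dold (1988). We use standard facts on Stiefel–Whitney classes from Husemoller (1994).

**Lemma 2.** *Under $H_0$ and (3), the image of every $J$-equivariant map $f:\mathbb S^d\to\mathbb R^P$ meets $\mathcal N$.*

*Proof.* Put $n=N-1$ and use the coordinates $(\varepsilon,v)$. Then $a_0=b_0=e_1$ and $R=R'=\operatorname{diag}(-1,I_n)$. Let $\dim\mathcal A=p+1$ and $\dim\mathcal B=k+1$, so that $p,k\le n$ and
$$
D:=d+p+k=Mn+L.
$$
Let $X$ be the quotient of $\mathbb S^d\times\mathbb P(\mathcal A)\times\mathbb P(\mathcal B)$ by the free involution $(s,[a],[b])\mapsto(-s,[Ra],[Rb])$. On each of $\mathcal A$ and $\mathcal B$, the reflection has the eigenvalue $-1$ exactly once. Hence $X$ is the fibre product over $\mathbb{RP}^d$ of the projective bundles of $\ell\oplus\mathbb R^p$ and $\ell\oplus\mathbb R^k$, where $\ell$ is the tautological line bundle.

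Let $\ell_a,\ell_b\subset\ell\oplus\mathbb R^n$ be the line bundles over $X$ spanned by $a$ and $b$. Denote the first Stiefel–Whitney classes of $\ell,\ell_a,\ell_b$ by $\omega,x,y$. The projective bundle theorem gives
$$
H^*(X;\mathbb F_2)=\mathbb F_2[\omega,x,y]\big/\big(\omega^{d+1},\ x^p(x+\omega),\ y^k(y+\omega)\big).
$$
A monomial $\omega^ix^jy^l$ of degree $D$ equals the nonzero class $\omega^dx^py^k$ if $j\ge p$ and $l\ge k$. Otherwise the relations turn it into a multiple of $\omega^{d+1}$, and it vanishes.

Let $Q=(\ell\oplus\mathbb R^n)/\ell_a$. Send a unit vector $b$ to the vectors $\phi_m(f(s),b)$ modulo $a$ and to $\psi(f(s),b)$. These expressions are odd in $b$, and by (4) they are compatible with the involution. They therefore define a continuous section of the rank-$D$ bundle
$$
\operatorname{Hom}\big(\ell_b,\ Q^{\oplus M}\oplus\mathbb R^L\big).
$$
At a zero of this section, $f(s)\in\mathcal N$. A zero exists if the top Stiefel–Whitney class of the bundle is nonzero.

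The total class of $Q$ is $(1+\omega)/(1+x)$. The required top class is thus $y^LE^M$, where
$$
E=y^n+(x+\omega)\sum_{i=1}^nx^{i-1}y^{n-i}.
$$
Regard $y^LE^M$ as a polynomial and set $\omega=1$, obtaining $F(x,y)=\sum F_{jl}x^jy^l$. We must show that $\sum_{j\ge p,\,l\ge k}F_{jl}=1$ in $\mathbb F_2$. Direct substitution gives
$$
F(1,1)=1,\qquad F(x,1)=x^{Mn},\qquad F(1,y)=y^{Mn+L}.
$$
So all the coefficients sum to one, those with $j<p$ sum to zero, and those with $l<k$ sum to zero. By (3), every monomial of $F$ has degree at least
$$
M(n-1)+L=d+p+k-M\ge p+k-1.
$$
Hence no monomial has both $j<p$ and $l<k$. Inclusion–exclusion completes the proof. ∎

Lemma 2 takes the place of the rank condition. It holds whether or not the shock is identified.

### 2.3. A Gaussian waist inequality

We next convert the intersection property into a probability bound. The result is a variant of the waist inequality of Gromov (2003). For the zero set of an odd map into $\mathbb R^d$, the bound is contained in Akopyan and Karasev (2018, Theorem 4.2). Since $\mathcal N$ is not given by $d$ equations, we prove the version we need. The proof uses Gaussian smoothing, as Bakry and Ledoux (1996) do for isoperimetry. It also uses the idea that a minimax over $d$-dimensional families avoids points with more than $d$ descending directions (Lazer and Solimini, 1988).

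We rely on the following selection theorem (Michael, 1956, Theorem 1.2). Consider a lower semicontinuous correspondence from a paracompact space of dimension at most $d$ to a complete metric space. If its values are nonempty, closed, $(d-1)$-connected and equi-locally $(d-1)$-connected, it has a continuous selection.

In particular, an open subset of a vector bundle over $\mathbb{RP}^d$ has a continuous section if all its fibres are nonempty and $(d-1)$-connected. Indeed, such a subset is completely metrisable, its fibres are closed in it, and its projection is open. Each of its points also has arbitrarily small neighbourhoods that meet every fibre in a convex set.

Write $G(r)=\Pr(\chi^2_d\le r^2)$, and let $\xi\sim N(0,I_P)$.

**Lemma 3.** *Let $J$ be an orthogonal involution of $\mathbb R^P$, and let $d\ge1$. Suppose that a closed set $Z=JZ$ meets the image of every $J$-equivariant map $\mathbb S^d\to\mathbb R^P$. Then $\Pr\{\operatorname{dist}(\xi,Z)\le r\}\ge G(r)$ for all $r>0$.*

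*Proof.* The zero map shows that $0\in Z$, which settles the case $P\le d$. Let $P>d$ and define
$$
U(x,\tau)=\Pr\{\operatorname{dist}(x+\sqrt\tau\,\xi,Z)\le r\},\qquad W(\tau)=\inf_f\max_{s\in\mathbb S^d}U(f(s),\tau),
$$
where $f$ ranges over the equivariant maps. Let $g$ and $H$ be the gradient and Hessian of $U$ in $x$. We have $U(Jx,\tau)=U(x,\tau)$ and $\partial_\tau U=\frac12\operatorname{tr}H$. For $\tau$ bounded away from zero, each derivative of $U$ is bounded uniformly in $x$. In particular, $W$ is continuous.

*Step 1: a first crossing.* Suppose that $U(0,1)<G(r)$. Choose $0<r_1<r_0<r$ with $U(0,1)<G(r_1)$, and set
$$
\rho(\tau)=\frac{r_0-(r_0-r_1)\tau}{\sqrt\tau},\qquad c(\tau)=G(\rho(\tau)),\qquad 0<\tau\le1.
$$
The zero map gives $W(1)<c(1)$. Every equivariant map meets $Z$, so $W(\tau)\ge\Pr(|\xi|\le r/\sqrt\tau)$. Because $r>r_0$, comparing Gaussian tails gives $W(\tau)>c(\tau)$ for all small $\tau$.

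From now on, let $\tau\in(0,1)$ be the smallest time at which $W(\tau)=c(\tau)$. Functions are evaluated at this time unless indicated otherwise. For small $\eta>0$,
$$
W(\tau-\eta)>c(\tau-\eta). \tag{5}
$$
Put $\beta=\rho G'(\rho)/\tau>0$ and $\delta=(r_0-r_1)G'(\rho)/(2\sqrt\tau)>0$. Differentiating $c$ gives
$$
c(\tau-\eta)=c+\eta(\beta/2+2\delta)+O(\eta^2). \tag{6}
$$

*Step 2: a bound on the Hessian.* Let $I$ be the indicator of the event that defines $U$, so that $H=\tau^{-1}\mathbb E[I(\xi\xi'-I_P)]$. Let $\xi_*$ be the projection of $\xi$ on any $d$-dimensional subspace, and let $I_*$ indicate $|\xi_*|\le\rho$. Then
$$
(I-I_*)(|\xi_*|^2-\rho^2)\ge0,\qquad \mathbb E[I_*(|\xi_*|^2-d)]=-\rho G'(\rho).
$$
Take expectations in the first inequality. The eigenvalues $\lambda_1\le\dots\le\lambda_P$ of $H$ then satisfy
$$
\lambda_1+\dots+\lambda_d\ge-\beta+(\rho^2-d)(U-c)/\tau. \tag{7}
$$

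*Step 3: admissible displacements.* Let $\Lambda=\sup_x|\operatorname{tr}H|$, and fix $K>0$ with $K^2>P\Lambda/\delta$. For each $x$, define
$$
\kappa=2(U-c)/\eta-\operatorname{tr}H-\beta-2\delta,
$$
$$
V(x)=\{\zeta\in\mathbb R^P:\ |\zeta|<K,\ \ \kappa+\zeta'H\zeta<0,\ \text{ and either }g'\zeta<0\text{ or }|g|<\eta\}.
$$
The graph of $V$ is open, and $V(Jx)=JV(x)$. Uniformly in $x$ and $\zeta\in V(x)$, Taylor's formula gives
$$
\begin{aligned}
U(x+\sqrt\eta\,\zeta,\tau-\eta)&=c+\eta(\beta/2+\delta)+\sqrt\eta\,g'\zeta+\tfrac\eta2(\kappa+\zeta'H\zeta)+O(\eta^{3/2})\\
&\le c+\eta(\beta/2+\delta)+O(\eta^{3/2}).
\end{aligned} \tag{8}
$$

*Step 4: connectivity.* We show that, for all small $\eta$, the set $V(x)$ is nonempty and $(d-1)$-connected at every $x$ with $U<c+\eta^2$.

Suppose first that $\kappa<0$. Then $V(x)$ is an open set that is star-shaped about the origin, or the intersection of such a set with the half-space $g'\zeta<0$, where $g\neq0$. Scaling moves any compact subset into a small ball or half-ball contained in $V(x)$. The claim follows.

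Now suppose that $\kappa\ge0$. Then $-\Lambda\eta/2\le U-c<\eta^2$. For small $\eta$, uniformly in such $x$, inequality (7) and the definition of $\kappa$ give
$$
\lambda_1+\dots+\lambda_d\ge-\beta-\delta/2,\qquad \operatorname{tr}H\le-\beta-3\delta/2,\qquad \kappa\le\Lambda.
$$
Thus $\lambda_{d+1}\le-\delta/P$, and $\tilde H=\kappa I_P+K^2H$ has $j\ge d+1$ negative eigenvalues.

Let $\Gamma=\{e:e'\tilde He<0\}$. The ray through a unit vector $e$ meets $\{|\zeta|<K,\ \kappa+\zeta'H\zeta<0\}$ exactly when $e\in\Gamma$. It then does so at the radii strictly between $(\kappa/|e'He|)^{1/2}$ and $K$. Hence $V(x)$ is homeomorphic to $\Gamma$, or to $\Gamma\cap\{g'e<0\}$ with $g\ne0$.

The cone $\Gamma$ is homotopy equivalent to $\mathbb S^{j-1}$, which is $(d-1)$-connected. The second set is homotopy equivalent to the set on which $e'\tilde He$ is negative within the hyperplane $g'e=-1$. In suitable affine coordinates on that hyperplane, this polynomial equals
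$$
|e_+|^2-|e_-|^2+e_0,
$$
where $e_0$ is either a further coordinate or a constant. If $e_0$ is a coordinate, the set is the region below a graph and is contractible. If $e_0$ is a negative constant, the set is star-shaped. If $e_0$ is a nonnegative constant, homogenising the polynomial shows that $e_-$ has dimension $j$. The set is then homotopy equivalent to $\mathbb S^{j-1}$. This proves the claim.

*Step 5: contradiction.* Since $W(\tau)=c$, there is an equivariant $f$ with $U(f(s),\tau)<c+\eta^2$ for all $s$. Consider the set $\{(s,\zeta):\zeta\in V(f(s))\}$ modulo $(s,\zeta)\sim(-s,J\zeta)$. It is an open subset of a vector bundle over $\mathbb{RP}^d$. By Step 4 and the selection theorem, there is a continuous $\zeta(s)\in V(f(s))$ with $\zeta(-s)=J\zeta(s)$.

The map $f+\sqrt\eta\,\zeta$ is equivariant. By (6) and (8), it gives $W(\tau-\eta)<c(\tau-\eta)$ for small $\eta$. This contradicts (5). ∎

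### 2.4. Size of the test

**Theorem 1.** *Let (3) hold. Along every sequence of data generating processes that satisfies $H_0$ and Assumptions 1 and 2,*
$$
\limsup_{T\to\infty}\Pr(S>x)\le\Pr(\chi^2_d>x)\qquad\text{for every }x>0.
$$

*Proof.* Define
$$
\xi_T=\Omega^{-1/2}(\hat\mu-\mu),\qquad Z_T=\Omega^{-1/2}(\mathcal N-\mu),\qquad J_T=\Omega^{-1/2}J\Omega^{1/2}.
$$
By Assumption 2 and $J\mathcal N=\mathcal N$, the involution $J_T$ is orthogonal and preserves $Z_T$. If $f$ is $J_T$-equivariant, then $\mu+\Omega^{1/2}f$ is $J$-equivariant. By Lemma 2, the image of $f$ therefore meets $Z_T$. Lemma 3 gives
$$
\Pr\{\operatorname{dist}(\xi,Z_T)>r\}\le1-G(r)\qquad\text{for all }T\text{ and }r>0.
$$
Assumption 1 implies $S\le(1+o_p(1))\operatorname{dist}(\xi_T,Z_T)^2$. By Skorokhod's representation, we may assume that $\xi_T\to\xi$ almost surely. Each function $\operatorname{dist}(\cdot,Z_T)$ is 1-Lipschitz. Hence $\limsup\Pr(S>x)\le1-G(r)$ for every $0<r<\sqrt x$. Let $r\uparrow\sqrt x$. ∎

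The bound is therefore uniform over any class of null processes in which the two assumptions hold along all sequences. Note that $\Omega$ must be invariant only under the reflection of the true shock. It need not be invariant under the rotations that the moment conditions fail to distinguish. This is why the theorem accommodates dependent volatilities and non-Gaussian shocks.

## 3. Inference on structural coefficients and impulse responses

We now turn Theorem 1 into confidence sets, and then show that neither its critical value nor its symmetry assumption can be relaxed in general.

### 3.1. Confidence sets

Table 1 lists the leading cases. When $d=1$, the set $\{\theta:S(\theta)\le3.84\}$ has asymptotic coverage of at least 95% for the coefficient or response $\theta$, whatever the strength of identification.

**Table 1.** Degrees of freedom in Theorem 1

| Hypothesis | Moments | $d$ |
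|---|---|---|
| One normalised coefficient of $a_0$ or $b_0$ | Two regime covariance matrices | $1$ |
| One normalised coefficient of $a_0$ or $b_0$ | Covariance matrix and one of (M1)–(M3) | $1$ |
| One impulse response | Two regime covariance matrices and (M4) | $1$ |
| $q\ge1$ exclusion restrictions on $a_0$ and $b_0$ | $M\ge2$ regime covariance matrices | $(M-2)(N-1)+q$ |

The statistic asks whether *some* shock satisfies the restrictions. Under strong identification, the confidence set therefore has a component for each solution of the moment conditions. A labelling rule can be added at no asymptotic cost. Let $\mathcal N^*\subset\mathcal N$ contain the moment vectors at which the labelled shock satisfies the restrictions, and define $S^*$ as in (2) with an infimum over $\mathcal N^*$. If $\mu\in\mathcal N^*$, then
$$
S^*\le(\hat\mu-\mu)'\hat\Omega^{-1}(\hat\mu-\mu)=O_p(1).
$$
Rejecting also when $S^*>\log T$ thus preserves the bound in Theorem 1.

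### 3.2. No loss under strong identification

Consider two regimes and one restriction $c'a_0=0$, so that $d=1$. After rescaling the regime indicators, $\mu$ is the pair of covariance matrices $(\Sigma_1,\Sigma_2)$.

**Proposition 1.** *Let $\mu^\circ=(B\Lambda_1B',B\Lambda_2B')$, where $B$ is nonsingular and $\Lambda_1,\Lambda_2$ are diagonal and positive definite. Suppose that $\Lambda_1^{-1}\Lambda_2$ has distinct diagonal entries and that exactly one column of $B$ is orthogonal to $c$. Let $\sqrt T(\hat\mu-\mu^\circ)\Rightarrow N(\Delta,\Omega^\circ)$ and $T\hat\Omega\to_p\Omega^\circ$, with $\Omega^\circ$ positive definite. Then $S$ differs by $o_p(1)$ from the Wald statistic for that column. In particular, $S\Rightarrow\chi^2_1$ if $\Delta=0$.*

*Proof.* Near $\mu^\circ$, the vectors $b$ in the definition of $\mathcal N$ are generalised eigenvectors of $(\Sigma_2,\Sigma_1)$, and $a$ is proportional to $\Sigma_1b$. The eigenvalues are simple, so these vectors are smooth functions of $\nu$. Locally, $\mathcal N=\{\nu:c'a(\nu)=0\}$, where $a(\nu)$ continues the column that is orthogonal to $c$.

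The gradient of $c'a(\nu)$ is nonzero. To see this, choose coordinates in which $\Sigma_1=I_N$, $\Sigma_2=\operatorname{diag}(\lambda)$ and $a=e_1$. Then $c_2\neq0$, and perturbing $\Sigma_2$ in the direction $e_1e_2'+e_2e_1'$ changes $c'a$ at the rate $c_2/(\lambda_1-\lambda_2)$.

Since $\mu^\circ\in\mathcal N$, the minimiser in (2) lies within $O_p(T^{-1/2})$ of $\mu^\circ$. Replacing $\mathcal N$ by its tangent hyperplane therefore changes $S$ by $o_p(1)$. By the delta method, the result equals the Wald statistic up to $o_p(1)$. ∎

The bound in Theorem 1 is thus attained, and the test has the local power of the Wald test. By contrast, a test of the entire impact column has $N-1$ degrees of freedom. Projecting it lengthens the local 95% interval by a factor of 1.25 for $N=3$, 1.70 for $N=6$, and 2.10 for $N=10$.

### 3.3. The role of the symmetry assumption

Asymptotic normality alone cannot remove more than one of those $N-1$ degrees of freedom.

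**Proposition 2.** *Consider two regimes, $N\ge4$, and the restriction that the last entry of $a_0$ is zero. For all $x,\eta>0$, there are a positive definite $\Omega^\circ$ and a sequence $\mu_T\in\mathcal N$ with $J\mu_T=\mu_T$ that have the following property. If $\sqrt T(\hat\mu-\mu_T)\Rightarrow N(0,\Omega^\circ)$ and $T\hat\Omega\to_p\Omega^\circ$, then*
$$
\liminf_{T\to\infty}\Pr(S>x)\ge\Pr(\chi^2_{N-2}>x)-\eta.
$$

*Proof.* Let $D=\operatorname{diag}(1,\dots,N-2)$, let $\iota$ be a vector of ones, and for $z\in\mathbb R^{N-2}$ put
$$
X(z)=\begin{pmatrix}0&z'&\iota'D^{-1}z\\ z&D&\iota+z\\ \iota'D^{-1}z&(\iota+z)'&0\end{pmatrix}.
$$
An eigenvector of $X(z)$ with last entry zero corresponds to an eigenvector of the leading $(N-1)\times(N-1)$ block that is orthogonal to $(\iota'D^{-1}z,\ \iota+z)$. At $z=0$ this block has simple eigenvalues, and only $e_1$ qualifies.

For small $z$, the only candidate is therefore $(1,-(D-\lambda I)^{-1}z)$, with eigenvalue $\lambda=O(|z|^2)$. The required inner product equals $-z'D^{-1}z+O(|z|^3)$. Hence there is a $\varrho>0$ such that no such eigenvector exists when $0<|z|\le\varrho$.

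Let $\mathcal K$ be the closed cone of pairs $(X_1,X_2)$ of symmetric matrices for which $X_2-X_1$ has an eigenvector with last entry zero. Put $k=(0,X(0))$, and define the linear map $\Pi z=(0,X(z)-X(0))$. For $K>0$,
$$
Kk+\Pi z\notin\mathcal K\qquad\text{whenever }0<|z|\le K\varrho. \tag{9}
$$
Choose
$$
\mu_T=(I_N,I_N)+T^{-1/2}Kk,\qquad \Omega^\circ=\Pi\Pi'+\sigma^2I_P,\qquad \sigma>0.
$$
With $a_0=b_0=e_1$, we have $\mu_T\in\mathcal N$ and $J\mu_T=\mu_T$.

Suppose that $(\Sigma_{1T},\Sigma_{2T})=(I_N,I_N)+T^{-1/2}(X_{1T},X_{2T})$ lies in $\mathcal N$ and that $(X_{1T},X_{2T})$ converges. For large $T$ there are unit vectors $b_T$ such that $(X_{2T}-X_{1T})b_T$ is a multiple of $\Sigma_{1T}b_T$, and the latter has last entry zero. Passing to a convergent subsequence shows that the limit of $(X_{1T},X_{2T})$ lies in $\mathcal K$.

Skorokhod's representation and Fatou's lemma now give $\liminf\Pr(S>x)\ge\Pr(S_\sigma>x)$. Here $S_\sigma$ is the squared distance from $Kk+\Pi\xi_1+\sigma\xi_2$ to $\mathcal K$ in the metric $(\Omega^\circ)^{-1}$. The vectors $\xi_1$ and $\xi_2$ are independent and standard normal, of dimensions $N-2$ and $P$.

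For every vector $e$,
$$
e'(\Omega^\circ)^{-1}e=\min\{|z_1|^2+|z_2|^2:\ e=\Pi z_1+\sigma z_2\}.
$$
If $S_\sigma\le x$ along a sequence $\sigma\to0$, compactness therefore gives a $z_1$ with $|z_1|^2\le x$ and $Kk+\Pi(\xi_1-z_1)\in\mathcal K$. By (9), this is impossible when $\sqrt x<|\xi_1|\le K\varrho-\sqrt x$. Consequently,
$$
\liminf_{\sigma\to0}\Pr(S_\sigma>x)\ge\Pr\big(\sqrt x<|\xi_1|\le K\varrho-\sqrt x\big).
$$
Choose $K$ large and then $\sigma$ small. ∎

For $N=6$ and $x=3.84$, we have $\Pr(\chi^2_4>x)\approx0.43$. The validity of the one-degree-of-freedom test thus rests on the restriction that the model places on the covariance matrix of the sample moments.

## 4. Conclusions

Restrictions on one structural shock can be tested with the concentrated GMM statistic and its usual chi-square critical values, without first establishing that heteroskedasticity identifies the model. The result holds in every dimension and allows dependent stochastic volatilities. In the two-regime model it yields one-degree-of-freedom confidence sets for structural coefficients and impulse responses.

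The test may be conservative when identification is weak. The theorem does not cover joint restrictions on several shocks. Lemma 1 does not cover leverage effects, or kurtosis moments with skewed shocks, and Proposition 2 shows that an extension to these cases would need more than asymptotic normality.
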